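\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Aut}{Aut}
\setlist[enumerate]{leftmargin=25pt,itemsep=0pt,topsep=3pt,label=\textnormal{(\roman*)}}

\title{\bfseries\large Straightening left iterated function systems by their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 30D05; Secondary 30C80.

Key words: iterated function system, left straightening, Schwarz--Pick lemma.}}

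\begin{abstract}
Abate and Short, extending work of Heins, proved that every left iterated function system of holomorphic self-maps of the unit disc can be made to converge by composing it with automorphisms, and that the limit is essentially unique. We derive both assertions in a few lines from the fact that a holomorphic function is determined up to rotation by its modulus. The same argument characterises the arbitrary sequences of holomorphic self-maps that can be made to converge in this way. A variant dispenses with normal families and gives an error bound.
\end{abstract}

\section{Introduction}\label{section1}

Our purpose is to simplify the proof of the principal theorem of Abate and Short \cite{AbSh2026} on iterated function systems in the open unit disc $\D$.

We write $\Hol(\D,\D)$ for the set of holomorphic self-maps of $\D$ and $\Aut(\D)$ for the group of conformal automorphisms. For holomorphic functions, $g_n\to g$ signifies uniform convergence on compact subsets of $\D$. It is convenient to work with the pseudohyperbolic distance
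\[
\rho(a,b)=\left|\frac{a-b}{1-\overline{b}a}\right|,\quad\text{for $a,b\in\D$.}
\]
The Schwarz--Pick lemma says that maps in $\Hol(\D,\D)$ do not increase $\rho$, and that automorphisms preserve it. Given $f_1,f_2,\dotsc$ in $\Hol(\D,\D)$, the compositions $L_n=f_n\circ\dots\circ f_1$ form a \emph{left iterated function system}; we let $L_0$ be the identity map.

\subsection{The straightening theorem}

The result in question is \cite[Theorem~A]{AbSh2026}.

\begin{thm}[Abate and Short]\label{theoremA}
Let $\{L_n\}$ be a left iterated function system in $\Hol(\D,\D)$. Then $\gamma_n^{-1}\circ L_n\to h$ for some $\gamma_n\in\Aut(\D)$ and $h\in\Hol(\D,\D)$. If also $\delta_n^{-1}\circ L_n\to k$, where $\delta_n\in\Aut(\D)$ and $k\in\Hol(\D,\D)$, then $h=\psi\circ k$ for some $\psi\in\Aut(\D)$.
\end{thm}

Abate and Short attribute the case of iterates of a single map to an unpublished manuscript of Heins \cite{He1991}. They call $h$, normalised by $h(0)=0$, a \emph{left straightening}, and they apply it to wandering domains, hyperbolic steps, and semiconjugacy.

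Theirs is the only proof of the full theorem that we know of. It first normalises $H_n=\gamma_n^{-1}\circ L_n$ at two points and observes that $|H_n|$ decreases; we keep this opening step. It then interlaces two convergent subsequences of $\{H_n\}$, forms the transition maps from one to the other, extracts a limit of those maps, and recognises that limit as the identity because it has two fixed points. Uniqueness takes a third compactness argument, for the maps $\gamma_n^{-1}\circ\delta_n$, together with the fact that $\Aut(\D)$ is closed in $\Hol(\D,\D)$.

All of this after the opening step can be replaced by one observation: the limit of $|H_n|$ is the modulus of every limit function of $\{H_n\}$, and the modulus determines the function up to rotation. This settles existence and uniqueness alike. The resulting proof, in Section~\ref{section3}, uses Montel's theorem once, and it involves neither transition maps nor limits of automorphisms.

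The ingredients are classical, and we claim only this way of using them to prove Theorem~\ref{theoremA}. Controlling normalised iterates of a single map by means of decreasing distances is an idea familiar from Pommerenke \cite{Po1979} and from Bracci and Poggi-Corradini \cite{BrPo2003}. For left iterated function systems that fix $0$, Ferreira notes in the proof of \cite[Theorem~1.1]{Fe2023} that the moduli of the whole sequence tend to the modulus of a subsequential limit; in that theorem, however, convergence of the system is a hypothesis. Subsequential limits of such systems on complex manifolds are studied by Arosio \cite{Ar2017}.

\subsection{Two refinements}

The remaining results are by-products, and the proof of Theorem~\ref{theoremA} does not depend on them. That proof needs the maps $f_n$ only in its first sentence, so it also gives the following criterion, in a setting where transition maps need not exist.

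\begin{thm}\label{theoremB}
For an arbitrary sequence $\{L_n\}$ in $\Hol(\D,\D)$, conditions \textnormal{(i)} and \textnormal{(ii)} are equivalent.
\begin{enumerate}
\item There are $\gamma_n\in\Aut(\D)$ and $h\in\Hol(\D,\D)$ with $\gamma_n^{-1}\circ L_n\to h$.
\item The sequence $\bigl\{\rho\bigl(L_n(z),L_n(0)\bigr)\bigr\}$ converges for each $z\in\D$.
\end{enumerate}
When they hold, $h$ is unique in the sense of Theorem~\ref{theoremA}.
\end{thm}

Theorem~\ref{theoremB} is proved in Section~\ref{section3}. In Section~\ref{section4} we bound the error in Theorem~\ref{theoremA} in terms of a single pair of orbits.

\begin{thm}\label{theoremC}
Let $\{L_n\}$ be a left iterated function system in $\Hol(\D,\D)$, and suppose that $r_n=\rho\bigl(L_n(w),L_n(0)\bigr)\to r>0$ for some $w\in\D$. Choose $\gamma_n\in\Aut(\D)$ so that $H_n=\gamma_n^{-1}\circ L_n$ satisfies $H_n(0)=0$ and $H_n(w)=r_n$. Then $\{H_n\}$ converges to a map $h\in\Hol(\D,\D)$, and
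\[
|H_n(z)-h(z)|\leq |z|\,\frac{1+\rho(z,w)}{1-\rho(z,w)}\left(1-\frac{r}{r_n}\right),\quad\text{for $z\in\D$.}
\]
\end{thm}

A bound of the same order can be obtained by applying an inequality of Christodoulou and Short \cite[Theorem~1.1]{ChSh2019} to the transition maps. We use the quotients $H_m/H_n$ instead, as Ferreira does for finite Blaschke products in the proof of \cite[Theorem~1.2]{Fe2023}.

\section{Limit functions and moduli}\label{section2}

Apart from the Schwarz--Pick lemma, the proof of Theorem~\ref{theoremA} uses two textbook facts. The first is Montel's theorem: every uniformly bounded sequence of holomorphic functions on $\D$ has a subsequence that converges to a holomorphic function, called a \emph{limit function} of the sequence. Consequently, such a sequence converges if it has only one limit function, since a subsequence that stayed away from this function would produce another.

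The second fact is the following lemma.

\begin{lemma}\label{lemma1}
If $g$ and $h$ are holomorphic on $\D$ and $|g|=|h|$, then $h=\lambda g$ for some constant $\lambda$ with $|\lambda|=1$.
\end{lemma}

\begin{proof}
This is clear if $g\equiv0$. Otherwise, on a disc where $g$ has no zeros, $h/g$ is holomorphic with modulus $1$, so it is constant by the maximum principle. Now apply the identity theorem.
\end{proof}

\section{Existence and uniqueness of straightenings}\label{section3}

\begin{proof}[Proof of Theorem~\ref{theoremA}]
Since $f_{n+1}$ does not increase $\rho$, the sequence $\bigl\{\rho\bigl(L_n(z),L_n(0)\bigr)\bigr\}$ is nonincreasing, so we can define
\begin{equation}\label{eq:u}
u(z)=\lim_{n\to\infty}\rho\bigl(L_n(z),L_n(0)\bigr)\leq|z|,\quad\text{for $z\in\D$.}
\end{equation}
Fix $w\in\D$ with $u(w)>0$, or any $w\in\D$ if $u\equiv 0$. Define $\gamma_n\in\Aut(\D)$ and $H_n$ by
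\[
\gamma_n^{-1}(\zeta)=\lambda_n\frac{\zeta-L_n(0)}{1-\overline{L_n(0)}\zeta}\quad\text{and}\quad H_n=\gamma_n^{-1}\circ L_n,
\]
where the unimodular constant $\lambda_n$ is chosen so that $H_n(w)\geq0$. Then $|H_n(z)|\to u(z)$ for each $z$, so every limit function $h$ of $\{H_n\}$ satisfies
\[
|h|=u\quad\text{and}\quad h(w)=u(w).
\]
By Lemma~\ref{lemma1} and the choice of $w$, at most one holomorphic function has these two properties. Hence $H_n\to h$, by Montel's theorem, and $h\in\Hol(\D,\D)$ because $u<1$.

Suppose now that $\delta_n^{-1}\circ L_n\to k$, and choose $\phi\in\Aut(\D)$ with $\phi(k(0))=0$. Automorphisms preserve $\rho$, so
\[
|\phi(k(z))|=\rho\bigl(k(z),k(0)\bigr)=\lim_{n\to\infty}\rho\bigl(L_n(z),L_n(0)\bigr)=|h(z)|,\quad\text{for $z\in\D$.}
\]
By Lemma~\ref{lemma1}, $h=(\lambda\phi)\circ k$ with $|\lambda|=1$, and $\lambda\phi\in\Aut(\D)$.
\end{proof}

The criterion for arbitrary sequences requires no further work.

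\begin{proof}[Proof of Theorem~\ref{theoremB}]
If (i) holds, then $\rho\bigl(L_n(z),L_n(0)\bigr)\to\rho\bigl(h(z),h(0)\bigr)$, since automorphisms preserve $\rho$. Conversely, if (ii) holds, then the limit in \eqref{eq:u} exists, and it is at most $|z|$ by the Schwarz--Pick lemma for $L_n$. From that point on, the proof of Theorem~\ref{theoremA} applies word for word, giving (i) and uniqueness.
\end{proof}

\section{Straightening without normal families}\label{section4}

Lemma~\ref{lemma1} was proved by dividing one function by another of equal modulus. The same division can be carried out before passing to the limit, and the Schwarz--Pick lemma then yields a standard estimate of Harnack type for the quotient.

\begin{proof}[Proof of Theorem~\ref{theoremC}]
Let $m\geq n$. Since $|H_n(z)|=\rho\bigl(L_n(z),L_n(0)\bigr)$, we have $|H_m(z)|\leq|H_n(z)|\leq|z|$. Also $H_n(w)=r_n\geq r>0$, so the zeros of $H_n$ are isolated. Therefore $q=H_m/H_n$ extends holomorphically to $\D$, with $|q|\leq1$ and $q(w)=t$, where $t=r_m/r_n\in(0,1]$.

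Fix $z\in\D$ and let $s=\rho(z,w)$. By the maximum principle, either $q\equiv1$ or $q\in\Hol(\D,\D)$. In both cases
\[
|q(z)-t|\leq s\,|1-tq(z)|,
\]
trivially in the first and by the Schwarz--Pick lemma in the second. Writing $1-tq=(1-t)+t(1-q)$, we obtain
\[
|1-q(z)|\leq(1-t)+|q(z)-t|\leq(1+s)(1-t)+s\,|1-q(z)|.
\]
Rearranging and multiplying by $|H_n(z)|\leq|z|$ gives
\[
|H_n(z)-H_m(z)|\leq|z|\,\frac{1+s}{1-s}\left(1-\frac{r_m}{r_n}\right).
\]
As $r_n\to r>0$, the sequence $\{H_n\}$ is uniformly Cauchy on compact subsets of $\D$. Its limit $h$ is holomorphic and satisfies $|h(z)|\leq|z|$. Letting $m\to\infty$ gives the stated bound.
\end{proof}

\begin{remark}
If no point $w$ satisfies the hypothesis of Theorem~\ref{theoremC}, then $u\equiv0$ in \eqref{eq:u}. The continuous functions $|H_n|$ of Section~\ref{section3} then decrease to $0$, so $H_n\to0$ by Dini's theorem. Since our uniqueness argument does not use Montel's theorem, the whole of Theorem~\ref{theoremA} can thus be proved without passing to a subsequence.
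\end{remark}

\begin{thebibliography}{9}

\bibitem{AbSh2026}
M. Abate and I. Short, \emph{Iterated function systems of holomorphic maps}, Adv. Math. \textbf{490} (2026), Paper No. 110818; arXiv:2504.21124.

\bibitem{Ar2017}
L. Arosio, \emph{Canonical models for the forward and backward iteration of holomorphic maps}, J. Geom. Anal. \textbf{27} (2017), 1178--1210; arXiv:1504.02259.

\bibitem{BrPo2003}
F. Bracci and P. Poggi-Corradini, \emph{On Valiron's theorem}, Future trends in geometric function theory, Rep. Univ. Jyv\"askyl\"a Dep. Math. Stat., vol.~92, 2003, pp.~39--55.

\bibitem{ChSh2019}
A. Christodoulou and I. Short, \emph{A hyperbolic-distance inequality for holomorphic maps}, Ann. Acad. Sci. Fenn. Math. \textbf{44} (2019), 293--300.

\bibitem{Fe2023}
G. R. Ferreira, \emph{A note on forward iteration of inner functions}, Bull. Lond. Math. Soc. \textbf{55} (2023), no.~3, 1143--1153; arXiv:2206.00374.

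\bibitem{He1991}
M. H. Heins, \emph{Some results concerning the iteration of analytic functions mapping the open unit disk into itself} (1991), unpublished; cited here as reported in \cite{AbSh2026}.

\bibitem{Po1979}
Ch. Pommerenke, \emph{On the iteration of analytic functions in a halfplane, I}, J. London Math. Soc. (2) \textbf{19} (1979), 439--447.

\end{thebibliography}
\end{document}
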